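\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Magnetic corrections to the radiation of extreme mass-ratio inspirals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing models of inspirals into magnetized black holes correct the orbit but compute its radiation as in vacuum. We calculate the missing radiative correction for a neutral body on a circular equatorial orbit of the Ernst spacetime, at order $B^2$ and at the two leading post-Newtonian (PN) orders. In light-cone gauge, the coupled gravitational and electromagnetic perturbations of the surrounding Melvin geometry reduce exactly to a self-adjoint two-component problem, which we match to the black hole. With $v=(M\Omega)^{1/3}$, the magnetic correction to the total power is $(BM)^2v^{-6}(-\frac{7}{12}+\frac{397}{672}v^2)$ in units of the quadrupole luminosity. The orbit alone gives $+\frac23$ for the first coefficient, so the radiative sector reverses its sign. We obtain the $-3$PN and $-2$PN phase coefficients in closed form. The leading one is $7/4$ times the value found by correcting only the source, and $5/4$ times the value found by leaving the flux unchanged. The results apply when the electrovacuum field region is much larger than the reduced wavelength.
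\end{abstract}

\maketitle

\section{Introduction}

Extreme mass-ratio inspirals (EMRIs) are a main target of space-based gravitational-wave (GW) detectors~\cite{LISA,Babak}. A body of mass $\mu$ completes of order $1/\eta=M/\mu$ orbits close to a black hole of mass $M$, so a small change in the inspiral rate builds up into a measurable phase. An external magnetic field $B$ is one possible cause of such a change. Its standard model is the Ernst solution~\cite{Ernst}, a Schwarzschild black hole in the Melvin universe~\cite{Melvin}.

Magnetic effects were estimated in the survey of Barausse, Cardoso and Pani~\cite{BCP}. Yuan and Zhang~\cite{YZ} derived $-3$PN and $-2$PN phase terms, and a spin term, by correcting the orbital energy while keeping the vacuum quadrupole flux at fixed frequency. Kludge waveforms were built in Ref.~\cite{Ahmed}. The closest work is that of Hu, Du, Zi and Li~\cite{Hu}, who solved the Schwarzschild Regge--Wheeler--Zerilli equations with a source on the magnetized orbit and found a dephasing of about $1.3$~rad for $BM=4\times10^{-5}$. They stressed that the modified wave potentials and the gravitational--electromagnetic coupling are also of order $B^2$, and left open whether these reinforce or cancel their result.

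Here we answer that question through next-to-leading PN order. The background curvature is of order $B^2$, so over one wavelength it changes a wave by a fraction $B^2/\Omega^2$, where $\Omega$ is the orbital frequency. Graviton--photon conversion~\cite{Gert} has a probability of the same order over that distance. Since $B^2/\Omega^2\simeq B^2r^3/M$, both effects are as large as the correction to Kepler's law. Curvature corrections to emission are known in de Sitter space~\cite{ABK}, and short-distance expansions of graviton propagators are discussed in Ref.~\cite{Hadamard}. We know of no earlier calculation for the magnetized problem. Our tools are standard: the light-cone gauge~\cite{SS}, local expansions of spectral densities~\cite{Horm,EF}, and matched asymptotic expansions~\cite{TH}.

Section~\ref{method} sets up the orbit, the perturbation equations and the flux formula. Section~\ref{results} gives the flux and the dephasing, and Sec.~\ref{concl} discusses their scope. The algebra is collected in the appendices. We use $G=c=1$, Gaussian units and signature $(-,+,+,+)$.

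\section{Method}\label{method}

\subsection{Background geometry and separation of scales}\label{scales}

The Ernst solution is
\begin{equation}
ds^2=\Lambda^2\Big[-\Big(1-\frac{2M}{r}\Big)dt^2+\frac{dr^2}{1-2M/r}+r^2d\theta^2\Big]+\frac{\rho^2}{\Lambda^2}d\phi^2,
\qquad A_\phi=\frac{B\rho^2}{2\Lambda},
\end{equation}
where $\rho=r\sin\theta$ and $\Lambda=1+B^2\rho^2/4$. We assume that it holds out to a radius $R$ with
\begin{equation}
\Omega^{-1}\ll R\ll B^{-1}. \label{hier}
\end{equation}
Reference~\cite{Hu} assumes $r\ll R\ll B^{-1}$. For its orbits the reduced wavelength $1/(2\Omega)$ is at most about $1.5r$, so the two assumptions amount to the same thing.

The emitted power is the work done by the body against its own retarded field~\cite{Galtsov}. It includes both gravitational and electromagnetic waves. By causality, the region beyond $R$ acts back on the body only after a delay of order $R$. Such echoes give terms that oscillate in frequency on the scale $1/R$ or faster. They are absent for a nonreflecting exterior. In general they are removed by averaging over a frequency window with $R^{-1}\ll\Delta\omega\ll\Omega$, whose Fourier transform equals one near zero delay. We denote by $P$ the echo-free power. It does not depend on the exterior, so we may compute it in the unmodified Ernst geometry.

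The expansion parameters are
\begin{equation}
v=(M\Omega)^{1/3},\qquad \epsilon=\frac{B^2}{\Omega^2}=\frac{(BM)^2}{v^6}.
\end{equation}
We work at leading order in $\eta$ and keep the relative orders $1$, $v^2$, $\epsilon$ and $\epsilon v^2$.

\subsection{Circular geodesics}

Let $\chi=\partial_t+\Omega\partial_\phi$, so that the four-velocity is $u^t\chi$. On the equator,
\begin{equation}
Z^2\equiv(u^t)^{-2}=-g_{\chi\chi}=\Lambda^2\Big(1-\frac{2M}{r}\Big)-\frac{\Omega^2r^2}{\Lambda^2}.
\end{equation}
A circular geodesic makes $Z$ stationary in $r$ at fixed $\Omega$. To order $B^2$ this gives
\begin{equation}
r=\frac{M}{v^2}\Big[1+\frac{\epsilon}{6}(1+v^2)\Big],\qquad
Z^2=1-3v^2+\frac{\epsilon v^2}{2}(1-v^2). \label{orbit}
\end{equation}
The specific energy is $E=Z-\Omega\,dZ/d\Omega$. Differentiating at fixed $B$ and $M$,
\begin{equation}
\frac{dE}{dv}=-v\Big[1-\frac32v^2+\epsilon\Big(\frac73+\frac{5}{12}v^2\Big)+\dots\Big]. \label{dE}
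\end{equation}

\subsection{Coupled perturbations in the wave zone}

For $r\gg M$ the geometry is the Melvin universe,
\begin{equation}
ds^2=\Lambda^2\eta_{AB}dx^Adx^B+g_{ab}dx^adx^b,\qquad
g_{ab}dx^adx^b=\Lambda^2d\rho^2+\frac{\rho^2}{\Lambda^2}d\phi^2,
\end{equation}
with $x^A=(t,z)$ and $F_{ab}=B\Lambda^{-2}\varepsilon_{ab}$. We take perturbations proportional to $e^{-i\omega t+ikz+im\phi}$ and define
\begin{equation}
k_\pm=\omega\pm k,\qquad \kappa^2=k_+k_-.
\end{equation}
The null Killing vector $\ell=\partial_t-\partial_z$ acts on them as $\nu=-ik_+$. For $k_+\neq0$ we impose the light-cone gauge $\ell^\mu h_{\mu\lambda}=\ell^\mu\delta A_\mu=0$, in which $h_{ab}$ is traceless.

For each helicity $\sigma=\pm1$, set $j=\sigma m$ and $w=\hat e_\rho-i\sigma\hat e_\phi$. With $\ell_A=\eta_{AB}\ell^B$, we write
\begin{equation}
h_{ab}=\psi\,\bar w_a\bar w_b,\quad
\varepsilon_a{}^b\delta A_b=\frac{\alpha}{2}\bar w_a,\quad
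h_{aA}=-\frac{\Lambda^2Y}{\nu}\bar w_a\ell_A,\quad
h_{AB}=\frac{\Lambda^2N}{\nu^2}\ell_A\ell_B. \label{ansatz}
\end{equation}
Let $X$ be the coefficient of $n$ factors of $\bar w$. The covariant derivatives along $w$ and $\bar w$ raise and lower $n$ by one, respectively, and act as
\begin{equation}
DX=\frac{X'}{\Lambda}+\frac{\Lambda}{\rho}(j-n\gamma)X,\qquad
\bar DX=\frac{X'}{\Lambda}-\frac{\Lambda}{\rho}(j-n\gamma)X,\qquad
\gamma=\frac{2-\Lambda}{\Lambda^3},
\end{equation}
where a prime is $\partial_\rho$. Appendix~\ref{appA} shows that the linearized Einstein--Maxwell equations reduce, exactly in $B$, to the constraints
\begin{equation}
Y=\bar D\psi-\frac{2B}{\Lambda^2}\alpha,\qquad
N=\bar D(\Lambda^2\bar D\psi)-\frac{2\Lambda'^2}{\Lambda^2}\psi-\frac{4B}{\Lambda}\bar D(\Lambda\alpha) \label{constraints}
\end{equation}
and the two equations
\begin{equation}
\kappa^2\psi=-D(\Lambda^2Y)+jB^2\Lambda\psi,\qquad
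\kappa^2\alpha=-D(\Lambda^2\bar D\alpha)-2BY. \label{master}
\end{equation}
We abbreviate Eq.~\eqref{master} as $L\Phi=\kappa^2\Phi$, with $\Phi=(\psi,\alpha)^T$. The adjoint of $\bar D$ in the measure $\rho\,d\rho\,d\phi$ is $-D$, so $L$ is self-adjoint on fields regular at the axis.

Because $\sqrt{-g}\,g^{AB}=\rho\,\eta^{AB}$, the kinetic terms of the Einstein--Maxwell action have their flat form, $-\partial_Ah_{ab}\partial^Ah^{ab}/64\pi-\partial_A\delta A_a\partial^A\delta A^a/8\pi$. They fix the normalization of the reduced action:
\begin{equation}
S_2=\frac{1}{16\pi}\sum_\sigma\int\Phi^\dagger(\kappa^2-L)\Phi\;\rho\,d\rho\,d\phi\,dz\,dt. \label{action}
\end{equation}

For weak fields,
\[
\Lambda\bar D=\partial_\rho-\frac{j-n}{\rho}-\frac{j+n}{2}B^2\rho+O(B^4).
\]
Thus $-D\Lambda^2\bar D=(\Lambda\bar D)^\dagger\Lambda\bar D$ is the Bessel operator of order $j-n$ plus the constant $(j+n)(j-n+1)B^2$. In the basis
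\begin{equation}
\psi=a\,J_{j-2}(p\rho),\qquad \alpha=b\,J_{j-1}(p\rho), \label{basis}
\end{equation}
$L$ therefore acts on $(a,b)^T$, up to $O(B^3)$, as the matrix
\begin{equation}
L(p)=\begin{pmatrix}p^2+c_jB^2&2Bp\\ 2Bp&p^2+(j^2+j+4)B^2\end{pmatrix},
\qquad c_j=j^2+2j-2. \label{Lp}
\end{equation}
The diagonal shifts are the modified wave potentials. The off-diagonal entries are the graviton--photon mixing.

\subsection{Matching to the black hole}\label{matching}

A neutral body couples to a source-free mode of the Ernst spacetime through
\begin{equation}
S_{\rm int}=\frac{\mu u^t}{2}\int\mathcal A\,dt,\qquad \mathcal A=h_{\chi\chi}\big|_{\rm orbit}.
\end{equation}
Only modes with $\omega=m\Omega$ contribute. For these, a gauge vector $\xi$ changes $\mathcal A$ by $\xi^\lambda\partial_\lambda g_{\chi\chi}$, which vanishes on a geodesic~\cite{Det}.

We evaluate $\mathcal A$ in the frame that falls with the hole. There the mode is the response of the hole to the local fields of a Melvin mode. These are the curvature, even products of field strengths, and their derivatives. A local field of dimension $d\ge2$ contributes to the metric as $r^d(M/r)^n$, up to logarithms~\cite{TH}. Its relative order in $\mathcal A$ is at least $v^{d-2+2n}$. We therefore need the terms with $n=0$, and the single term with $d=2$, $n=1$.

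\emph{Terms with $n=0$.} These are the Melvin mode written in Fermi coordinates about the perturbed central geodesic. Only the radial part of the gauge vector affects $h_{\chi\chi}$. It is fixed by the change in proper distance from that geodesic,
\begin{equation}
\delta s=\frac12\int_0^\rho\Lambda\psi\,d\rho-\zeta,\qquad
\zeta=\frac{1}{\omega^2-B^2/2}\Big[\frac{N'(0)}{2k_+^2}+\frac{\omega Y(0)}{k_+}\Big].
\end{equation}
Here $\zeta$ is the displacement of the central geodesic. It solves $\ddot\zeta+B^2\zeta/2=\partial_\rho h_{tt}/2-\partial_th_{t\rho}$ on the axis and vanishes unless $|j|=1$. Then $\mathcal A=h_{\chi\chi}-\delta s\,\Lambda^{-1}\partial_\rho g_{\chi\chi}$, evaluated in the Melvin geometry at $\rho=r$. Using Eq.~\eqref{ansatz},
\begin{equation}
-\mathcal A=\frac{\Lambda^2N}{k_+^2}+\frac{2\sigma\Omega\rho\,\Lambda Y}{k_+}+\frac{\Omega^2\rho^2}{\Lambda^2}\psi
+\Big(\frac{2\Omega^2\gamma}{\Lambda}-B^2\Big)\rho\,\delta s. \label{amp}
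\end{equation}

\emph{The term with $d=2$, $n=1$.} It is needed only in $h_{tt}$, and its coefficient is independent of $B$ and $\omega$. It does not exist for $m=3$. For $m=1$ the leading amplitude is already $O(v)$, so it affects the flux only at relative order $v^3$.

For $m=2$, $\delta F$ vanishes on the axis. The only field that can enter is the vacuum tidal field $\mathcal E=\delta R_{t\rho t\rho}(0)$, and Eq.~\eqref{amp} begins with $\mathcal A=-\mathcal E\rho^2$. The static tidal solution in Regge--Wheeler gauge has $h_{tt}=-(1-2M/r)^2\mathcal Er^2$ and $h_{rr}=-\mathcal Er^2$~\cite{Alvi}. The mass thus adds $4M\mathcal Er$ to $h_{\chi\chi}$. In this gauge $\delta s=-\mathcal Er^3/6$, while $(2\Omega^2-B^2)r\simeq2M/r^2$. Equation~\eqref{amp} therefore already contains $M\mathcal Er/3$ of this amount. The remainder is the replacement
\begin{equation}
-\mathcal Er^2\;\longrightarrow\;-\mathcal Er^2\Big(1-\frac{11M}{3r}\Big). \label{dress}
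\end{equation}

The other effects of $M$ are of higher order. Scattering in the wave zone has relative size $M\omega\sim v^3$. The hole feels a tidal field $\mathcal E\sim\mu/r^3$ from the body, and an electric field $\delta F\sim B\eta v$ from its own recoil. It absorbs them at rates of order $M^6\Omega^2\mathcal E^2$ and $M^4\Omega^2\delta F^2$, which are of relative order $v^8$ and $\epsilon v^4$.

\subsection{Energy flux}

In the basis~\eqref{basis}, write
\begin{equation}
-\mathcal A=a\,(A_0+B^2A_2)+b\,BC,\qquad \mathbf A=(A_0+B^2A_2,\;BC). \label{Adef}
\end{equation}
By Eq.~\eqref{action}, the retarded Green function is $8\pi(L-\kappa^2-i0)^{-1}$. The harmonics $\pm m$ together remove energy at $2\omega$ times the imaginary part of its expectation value in the source. The mode measure is $dk\,p\,dp/(2\pi)^2$. With $x=p^2$, the power in harmonic $m>0$ is
\begin{equation}
P_m=\frac{(\mu u^t)^2\omega}{2}\int dk\,(\mathcal D_m+\mathcal D_{-m}),\qquad
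\mathcal D_j=\int_0^\infty dx\;\mathbf A\,\delta\big(\kappa^2-L(p)\big)\mathbf A^T. \label{Pm}
\end{equation}
The system is symmetric under $z\to-z$. We integrate over $k\ge0$ and double the result, which avoids the gauge singularity at $k_+=0$.

The frequency average of Sec.~\ref{scales} replaces the delta function by a function $g(L)$ that is smooth on scales much larger than the magnetic level spacing. It can then be expanded in $B$, which is the usual local expansion of an averaged spectral density~\cite{Horm,EF}. From Eq.~\eqref{Lp},
\[
\mathbf A\,g(L)\mathbf A^T=gA_0^2+B^2\big[g\,(2A_0A_2+C^2)+(\partial_xg)(c_jA_0^2+4pA_0C)+2x(\partial_x^2g)A_0^2\big],
\]
where $g=g(x)$. Integrating by parts on $0<x<\infty$ gives
\begin{align}
\mathcal D_j={}&\Theta(\kappa^2)\Big\{A_0^2+B^2\big[2A_0A_2+C^2-\partial_x(c_jA_0^2+4pA_0C)+2\partial_x^2(xA_0^2)\big]\Big\}_{x=\kappa^2}\nonumber\\
&+(2-c_j)B^2A_0^2\big|_{x=0}\,\delta(\kappa^2). \label{Dj}
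\end{align}
The derivatives are taken at fixed $\omega$ and $k_+$. The boundary term describes waves emitted nearly along the field lines. It is nonzero only for $j=2$, where it is equivalent to raising the emission threshold from $\kappa^2=0$ to $\kappa^2=4B^2$.

\section{Results}\label{results}

\subsection{Magnetic correction to the flux}

Harmonics with $m\ge4$ have $\mathcal A=O(\rho^4)$ and enter the flux at relative order $v^4$. The amplitudes for $|j|=1,2,3$ are listed in Appendix~\ref{appB}. We use units with $\omega=1$, so that $k_++k_-=2$. For $k\ge0$, Eq.~\eqref{Dj} gives
\begin{align}
\mathcal D_2&=\frac{\rho^4k_+^4}{64}-\frac{\rho^6k_+^4(4-k_+^2)}{384}-\frac{B^2\rho^6k_+^3(8-k_+)}{192}-B^2\rho^4\delta(\kappa^2),\nonumber\\
\mathcal D_1&=\frac{\rho^6k_+^2(4+k_+)}{256}\big[\kappa^2(4+k_+)+B^2(52-17k_+)\big],\label{dens}\\
\mathcal D_3&=\frac{\rho^6k_+^4}{2304}\,(\kappa^2-9B^2),\nonumber
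\end{align}
where the regular terms are restricted to $\kappa^2>0$.

The amplitudes for $j<0$ give the same regular terms with $k_+$ and $k_-$ interchanged. This checks the calculation, including its $B^2$ terms. The gauge condition breaks the reflection symmetry, and both $c_j$ and the amplitudes differ between the two helicities. Their sum nevertheless comes out even in $k$.

The integral $I_m=\int dk\,(\mathcal D_m+\mathcal D_{-m})$ is thus twice the integral of the regular part of $\mathcal D_m$ over $0<k_+<2$. For $m=2$ the boundary term adds $-B^2\rho^4$. We find
\begin{equation}
I_2=\frac{\rho^4}{5}(1-5B^2)-\rho^6\Big(\frac{4}{105}+\frac{4B^2}{15}\Big),\quad
I_1=\rho^6\Big(\frac{5}{14}+\frac{179B^2}{60}\Big),\quad
I_3=\rho^6\Big(\frac{1}{378}-\frac{B^2}{20}\Big).
\end{equation}
Restoring units, $P_m=\frac12(\mu u^t\omega)^2I_m$ with $\rho\to\omega r$, $B\to B/\omega$ and $\omega=m\Omega$. Let $P_Q=\frac{32}{5}(\mu u^t)^2\Omega^6r^4$. Including Eq.~\eqref{dress},
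\begin{align}
P_2&=P_Q\Big[\Big(1-\frac{22M}{3r}\Big)\Big(1-\frac54\epsilon\Big)-\Omega^2r^2\Big(\frac{16}{21}+\frac43\epsilon\Big)\Big],\nonumber\\
P_1&=P_Q\,\Omega^2r^2\Big(\frac{25}{896}+\frac{179}{768}\epsilon\Big),\qquad
P_3=P_Q\,\Omega^2r^2\Big(\frac{1215}{896}-\frac{729}{256}\epsilon\Big).
\end{align}
Their sum is
\begin{equation}
P=P_Q\Big[\Big(1-\frac{22M}{3r}\Big)\Big(1-\frac54\epsilon\Big)+\Omega^2r^2\Big(\frac{209}{336}-\frac{379}{96}\epsilon\Big)\Big].
\end{equation}
Substituting Eq.~\eqref{orbit} gives our main result,
\begin{equation}
\boxed{\;P=\frac{32}{5}\eta^2v^{10}\Big[1-\frac{1247}{336}v^2+\frac{(BM)^2}{v^6}\Big(-\frac{7}{12}+\frac{397}{672}v^2\Big)\Big].\;} \label{flux}
\end{equation}
The omitted terms in the bracket are $O(v^3)$, $O(\epsilon v^3)$ and $O(\epsilon^2)$, up to logarithms.

At $B=0$ we recover the known Schwarzschild flux harmonic by harmonic~\cite{Poisson,TS}. The relative contributions are $1-\frac{107}{21}v^2$ for $m=2$, $(\frac1{36}+\frac1{8064})v^2=\frac{25}{896}v^2$ for $m=1$, and $\frac{1215}{896}v^2$ for $m=3$. None of these values was used as input.

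The leading magnetic coefficient splits as
\begin{equation}
-\frac{7}{12}=\frac23-\frac54 .
\end{equation}
The first term comes from the larger orbital radius at fixed frequency. It is the whole leading correction in the source-corrected scheme of Ref.~\cite{Hu}, whose slow-motion limit is the flat quadrupole formula on the magnetized orbit. The second term is the radiative correction. It is almost twice as large and has the opposite sign.

\subsection{Frequency evolution and dephasing}

Energy balance, $\mu\,dE/dt=-P$, together with Eqs.~\eqref{dE} and \eqref{flux}, gives
\begin{equation}
\frac{dt}{dv}=\frac{5M}{32\eta v^9}\Big[1+\frac{743}{336}v^2+\frac{(BM)^2}{v^6}\Big(\frac{35}{12}+\frac{1003}{84}v^2\Big)\Big]. \label{chirp}
\end{equation}
The stationary-phase Fourier phase of the $m=2$ harmonic obeys $d^2\Psi/d\Omega^2=2/\dot\Omega$, with GW frequency $f=\Omega/\pi$. A term $v^n$ in the bracket of Eq.~\eqref{chirp} therefore contributes $40v^n/[(n-5)(n-8)]$ times $3/(128\eta v^5)$. The magnetic phase is
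\begin{equation}
\boxed{\;\delta\Psi(f)=\frac{3(BM)^2}{128\,\eta\,v^{11}}\Big[\frac{25}{33}+\frac{5015}{1134}v^2+O(v^3)\Big],\qquad v=(\pi Mf)^{1/3}.\;} \label{phase}
\end{equation}
Propagation out of the field region also modifies the waveform, but that effect is not enhanced by $1/\eta$.

\begin{table}[h]
\caption{Leading magnetic flux coefficient and the two phase coefficients, normalized as in Eqs.~\eqref{flux} and \eqref{phase}.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Treatment of the radiation & Flux & $-3$PN & $-2$PN\\ \hline
Quadrupole flux unchanged at fixed $f$~\cite{YZ} & $0$ & $20/33$ & $25/162$\\
Source-corrected scheme~\cite{Hu}, slow-motion limit & $+2/3$ & $100/231$ & \\
Coupled Einstein--Maxwell perturbations & $-7/12$ & $25/33$ & $5015/1134$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares the prescriptions. Replacing the bracket in Eq.~\eqref{flux} by one reproduces both nonspinning coefficients of Ref.~\cite{YZ}, which checks Eq.~\eqref{dE}. Much of the difference at $-2$PN comes from cross terms with the vacuum 1PN flux, which that reference omits.

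The radiative sector reinforces the dephasing. It multiplies the leading source-only phase by $7/4$. At this order, the field needed to produce a given dephasing is lower by a factor $\sqrt{4/7}\simeq0.76$.

The extra GW phase accumulated between two fixed frequencies follows from Eq.~\eqref{chirp}:
\begin{equation}
\Delta\Phi_{\rm GW}=\frac{5(BM)^2}{16\eta}\Big[\frac{35}{132}\big(v_1^{-11}-v_2^{-11}\big)+\frac{1003}{756}\big(v_1^{-9}-v_2^{-9}\big)\Big].
\end{equation}
As an illustration, take the parameters of Ref.~\cite{Hu}: $\eta=10^{-5}$, $BM=4\times10^{-5}$, $v_1^{-2}=9.2313$ and $v_2^{-2}=6$. The first term is $2.45$~rad, of which $1.05$~rad is radiative. The second term adds $1.25$~rad. The PN series converges slowly at these radii, so the numbers only indicate the size of the effect. They are also not directly comparable with the $1.3$~rad of Ref.~\cite{Hu}, which refers to equal initial coordinate radii and equal elapsed times.

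\section{Conclusions}\label{concl}

We have computed the $O(B^2)$ energy loss of a circular equatorial EMRI in the Ernst spacetime at the two leading PN orders, including the modified wave potentials and the gravitational--electromagnetic coupling. These effects enter at the same order as the correction to the orbit. They reverse the sign of the flux correction and increase the leading dephasing by $75\%$ over the source-only value. Equation~\eqref{phase} gives the resulting $-3$PN and $-2$PN terms for use in waveform models.

The calculation is an asymptotic expansion in $v$. The strong-field $O(B^2)$ flux near the innermost stable circular orbit remains unknown, and Eq.~\eqref{flux} provides two coefficients against which a calculation of it can be tested. The result also depends on the Ernst model and on the hierarchy~\eqref{hier}. It would change if the field were confined within a wavelength, if a plasma altered the propagation of the electromagnetic waves, or if the supporting currents added an independent tidal field~\cite{PP}. Finally, a factor $7/4$ does not alter the conclusion of Ref.~\cite{Hu} that ordinary fields around massive black holes are too weak to be detected in this way.

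\appendix

\section{Perturbation equations}\label{appA}

In this appendix $\nabla_a$ is the connection of $g_{ab}$, and indices $A,B$ on $\partial$ and $\ell$ are moved with $\eta_{AB}$. Define
\[
q_a=\nabla_a\ln\Lambda,\qquad \beta=B/\Lambda^2,\qquad e_a=\varepsilon_a{}^b\delta A_b .
\]
The mixed Christoffel symbols are $\Gamma^a_{AB}=-q^a\Lambda^2\eta_{AB}$ and $\Gamma^A_{aB}=q_a\delta^A_B$. The Gaussian curvature of $g_{ab}$ is $K=\beta^2+B^2\gamma/\Lambda$. In addition, $|q|=B^2\rho/(2\Lambda^2)$ and $\nabla_a\nabla_b\Lambda\propto g_{ab}$.

The gauge conditions form a triangular algebraic system for the gauge parameters, with diagonal entries proportional to $\nu$. They can therefore be imposed whenever $k_+\ne0$. They leave
\[
h_{aA}=\Lambda^2y_a\ell_A/\nu,\qquad h_{AB}=\Lambda^2N\ell_A\ell_B/\nu^2 .
\]
We linearize $R_{\mu\lambda}=2F_{\mu\tau}F_\lambda{}^\tau-\frac12g_{\mu\lambda}F^2$. The $\ell\ell$ component gives $\nu^2h^a{}_a=0$. The full trace of $h$ then vanishes, and $\delta R_{\mu\lambda}$ is the divergence of $\delta\Gamma^\tau_{\mu\lambda}$. The $a\ell$ components, the $ab$ components and the $\eta^{AB}$ trace read
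\begin{gather}
\frac{\nu}{2}\big(\nabla^bh_{ab}+y_a\big)=2\nu\beta e_a, \label{A1}\\
Kh_{ab}+\frac12g_{ab}\nabla^c\nabla^dh_{cd}+q^c\big(2\nabla_{(a}h_{b)c}-\nabla_ch_{ab}\big)
+\frac{\nabla_{(a}(\Lambda^2y_{b)})}{\Lambda^2}-\frac{\kappa^2h_{ab}}{2\Lambda^2}
=\beta^2h_{ab}+2\beta g_{ab}\nabla^ce_c, \label{A2}\\
N+\nabla^a\big[\Lambda^2(y_a+2q^bh_{ab})\big]+2\Lambda^2q^ay_a=-4B\nabla^ae_a. \label{A3}
\end{gather}
The $\ell$ component of Maxwell's equations gives $\partial^A\delta A_A=-\Lambda^2\nabla^a\delta A_a$. The transverse components then become
\begin{equation}
\kappa^2e_a+\nabla_a(\Lambda^2\nabla^be_b)+\nabla^b\big[\Lambda^2(\nabla_be_a-\nabla_ae_b)\big]=By_a. \label{A4}
\end{equation}

Equation~\eqref{A1} gives $y_a=-Y\bar w_a$, with $Y$ as in Eq.~\eqref{constraints}. It also makes the trace of Eq.~\eqref{A2} an identity. Inserting it in Eq.~\eqref{A3} gives
\[
N=\nabla^a(\Lambda^2\nabla^bh_{ab})-2\Lambda^2q^aq^bh_{ab}-\frac{8B}{\Lambda}\nabla^a(\Lambda e_a),
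\]
which is the second constraint. Contracting Eq.~\eqref{A2} with $w^aw^b$ and using $w\cdot\bar w=2$ gives
\[
\frac{4B^2\gamma}{\Lambda}\psi+\frac{2B^2(j-2\gamma)}{\Lambda}\psi-\frac{2}{\Lambda^2}D(\Lambda^2Y)-\frac{2\kappa^2}{\Lambda^2}\psi=0 .
\]
Contracting Eq.~\eqref{A4} with $w^a$ gives $\kappa^2\alpha+D(\Lambda^2\bar D\alpha)=-2BY$. These are Eqs.~\eqref{master}. The opposite helicity drops out of both contractions, so the two helicities decouple. For $\nu\neq0$, the remaining field equations follow from the contracted Bianchi identity and its Maxwell analog.

\section{Source amplitudes}\label{appB}

In the basis~\eqref{basis}, the constraints~\eqref{constraints} become, to order $B^2$,
\begin{align}
\Lambda Y&=-a\Big[pJ_{j-1}+\frac{j+2}{2}B^2\rho J_{j-2}\Big]-2bBJ_{j-1},\\
\Lambda^2N&=a\Big[\Big(1+\frac{B^2\rho^2}{2}\Big)p^2J_j+(j+1)B^2\rho\,pJ_{j-1}\Big]+4bBpJ_j .
\end{align}
We insert these in Eq.~\eqref{amp}, set $\omega=1$ so that $\sigma\Omega=1/j$, and expand in $\rho$. Writing $s=1/k_+$ and $x=p^2$, the coefficients in Eq.~\eqref{Adef} are
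\begin{align*}
j=2:\quad
A_0&=\frac{\rho^2}{8}(2-xs)^2-\frac{\rho^4}{96}x(2-xs)(4-xs),\\
A_2&=\rho^2\Big(\frac{3xs^2}{2}-2s-\frac12\Big)+\rho^4\Big(-\frac{x^2s^2}{8}+\frac{xs}{2}+\frac{x}{24}-\frac{5}{12}\Big),\\
C&=p\rho^2\Big(\frac{xs^2}{2}-s\Big)+p\rho^4\Big(\frac{xs}{8}-\frac{x^2s^2}{24}\Big);\\[4pt]
j=-2:\quad
A_0&=p^4\Big[\frac{s^2\rho^2}{8}-\frac{(xs^2+2s)\rho^4}{96}\Big],\quad
A_2=\frac{p^4s^2\rho^4}{12},\quad
C=p^3\Big[\frac{s^2\rho^2}{2}-\frac{(xs^2+s)\rho^4}{24}\Big];\\[4pt]
j=1:\quad
A_0&=-\frac{p\rho^3}{16}(2-xs)(6-xs),\quad
A_2=p\rho^3\Big(\frac{3xs^2}{8}-s+\frac18\Big),\quad
C=\rho^3\Big(xs-\frac{x^2s^2}{4}\Big);\\[4pt]
j=-1:\quad
A_0&=\frac{p^3\rho^3}{16}(xs^2+4s),\quad
A_2=-\frac{7p^3s^2\rho^3}{8},\quad
C=\frac{x\rho^3}{4}(xs^2+2s);\\[4pt]
j=3:\quad
A_0&=\frac{p\rho^3}{48}(2-xs)^2,\quad
A_2=p\rho^3\Big(\frac{xs^2}{2}-\frac{5s}{6}-\frac18\Big),\quad
C=\frac{x\rho^3}{12}(xs^2-2s);\\[4pt]
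j=-3:\quad
A_0&=-\frac{p^5s^2\rho^3}{48},\quad A_2=0,\quad C=-\frac{p^4s^2\rho^3}{12}.
\end{align*}
For $|j|=1$ the terms linear in $\rho$ cancel against the displacement $\zeta$, as the equivalence principle requires. Substituting these expressions in Eq.~\eqref{Dj}, and setting $x=k_+k_-$ after differentiating, gives Eq.~\eqref{dens}.

\begin{thebibliography}{99}
\bibitem{LISA} P. Amaro-Seoane \emph{et al.}, arXiv:1702.00786.
\bibitem{Babak} S. Babak \emph{et al.}, Phys. Rev. D \textbf{95}, 103012 (2017).
\bibitem{Ernst} F. J. Ernst, J. Math. Phys. \textbf{17}, 54 (1976).
\bibitem{Melvin} M. A. Melvin, Phys. Lett. \textbf{8}, 65 (1964).
\bibitem{BCP} E. Barausse, V. Cardoso, and P. Pani, Phys. Rev. D \textbf{89}, 104059 (2014).
\bibitem{YZ} X. Yuan and X. Zhang, \emph{Distinguishability of magnetic massive black holes from environmental mimics with inspiral gravitational waves}, arXiv:2603.05084, Eqs.~(16) and (26).
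\bibitem{Ahmed} F. Ahmed, S. Shaymatov, C. Yuan, and S. Nasri, \emph{Gravitational wave signatures of magnetized Ernst black hole}, arXiv:2607.24154.
\bibitem{Hu} J.-L. Hu, X.-D. Du, T. Zi, and P.-C. Li, \emph{Probing near-zone magnetic fields with extreme mass-ratio inspirals}, arXiv:2607.05909.
\bibitem{Gert} M. E. Gertsenshtein, Sov. Phys. JETP \textbf{14}, 84 (1962).
\bibitem{ABK} A. Ashtekar, B. Bonga, and A. Kesavan, Phys. Rev. D \textbf{92}, 104032 (2015).
\bibitem{Hadamard} \emph{Hadamard tails from flat space perturbation theory}, arXiv:2510.25827.
\bibitem{SS} J. Scherk and J. H. Schwarz, Gen. Relativ. Gravit. \textbf{6}, 537 (1975).
\bibitem{Horm} L. H\"ormander, Acta Math. \textbf{121}, 193 (1968).
\bibitem{EF} R. Estrada and S. A. Fulling, Electron. J. Differ. Equ. \textbf{1999}, No.~07, 1 (1999).
\bibitem{TH} K. S. Thorne and J. B. Hartle, Phys. Rev. D \textbf{31}, 1815 (1985).
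\bibitem{Galtsov} D. V. Gal'tsov, J. Phys. A \textbf{15}, 3737 (1982).
\bibitem{Det} S. Detweiler, Phys. Rev. D \textbf{77}, 124026 (2008).
\bibitem{Alvi} K. Alvi, Phys. Rev. D \textbf{61}, 124013 (2000).
\bibitem{Poisson} E. Poisson, Phys. Rev. D \textbf{47}, 1497 (1993).
\bibitem{TS} H. Tagoshi and M. Sasaki, Prog. Theor. Phys. \textbf{92}, 745 (1994).
\bibitem{PP} B. Preston and E. Poisson, Phys. Rev. D \textbf{74}, 064010 (2006).
\end{thebibliography}

\end{document}
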